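\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\h}{\mathfrak h}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{The $R_\infty$ property for nilpotent quotients of pure braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which lower central quotients of the pure Artin braid groups have the $R_\infty$ property. The group $P_n/\Gamma_{c+1}(P_n)$ has it if and only if $n\in\{3,4\}$ and $c\geq 4$, or $n\geq 5$ and $c\geq 2$. This sharpens the theorem of Dekimpe, Gon\c{c}alves and Ocampo that $P_n$ has the $R_\infty$ property. We solve the same problem for the pure braid group of every finite complex reflection group. We also show that the $R_\infty$ property holds for some lower central quotient of every non-abelian hyperplane arrangement group, with a sharp bound on the class, and of every finitely generated non-abelian subgroup of $P_n$.
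\end{abstract}

\section{Introduction}

An automorphism $\alpha$ of a group $G$ defines an action of $G$ on itself by $z\cdot y=zy\alpha(z)^{-1}$. The orbits are the twisted conjugacy classes of $\alpha$, and their number is the Reidemeister number $R(\alpha)$. The group $G$ has the \emph{$R_\infty$ property} if $R(\alpha)=\infty$ for all $\alpha$. The notion comes from fixed point theory, where nilpotent groups play a special role: if the fundamental group of a nilmanifold has the $R_\infty$ property, then each homeomorphism of the manifold is homotopic to a map without fixed points \cite{GW}.

The $R_\infty$ property was established for the braid groups $B_n$ in \cite{FG}, and for the pure braid groups $P_n$, $n\geq3$, by Dekimpe, Gon\c{c}alves and Ocampo \cite{DGO}. Calvez and Soroko \cite{CS} extended both results to the Artin groups of types $B_n$, $D_4$ and $I_2(m)$ and to their pure subgroups. For later work on Artin groups see \cite{SV,So}.

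A finer invariant was introduced in \cite{DG2}. Write $\Gamma_i(G)$ for the terms of the lower central series. The \emph{$R_\infty$-nilpotency degree} $d(G)$ is the least $c$ such that $G/\Gamma_{c+1}(G)$ has the $R_\infty$ property, and is $\infty$ if there is no such $c$. A group inherits the $R_\infty$ property from any characteristic quotient. So if $d=d(G)$ is finite, then $G/N$ has the $R_\infty$ property for every normal subgroup $N\subseteq\Gamma_{d+1}(G)$, and in particular $G$ has it. The converse fails: $d(B_n)=\infty$, because the lower central quotients of $B_n$ are infinite cyclic. The degree is $2r$ for a free group of rank $r\geq2$ \cite{DG1}, and it is known for surface groups \cite{DG2}. Witdouck \cite{Wi} bounded it for right-angled Artin groups.

Our main result, Theorem~\ref{main}, gives
\[
d(P_3)=d(P_4)=4,\qquad d(P_n)=2\quad\text{for } n\geq5 .
\]
More generally, it computes the degree of the pure braid group $P_W$ of any finite complex reflection group $W$. For irreducible $W$ of rank at least $3$ the answer is $2$, with the single exception of $P_4$. This covers all pure Artin groups of spherical type.

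We also obtain upper bounds, though not exact values, for two larger classes. If $G$ is the group of a hyperplane arrangement in which some subspace of codimension two lies on exactly $m\geq3$ hyperplanes, then $d(G)\leq 2(m-1)$ (Theorem~\ref{arr}). This bound is attained for every $m$. If $G$ is a finitely generated non-abelian subgroup of $P_n$, then $d(G)<\infty$ (Theorem~\ref{sub}).

For $n\geq5$ the proof in \cite{DGO} already takes place in $P_n/\Gamma_3(P_n)$, but it treats the automorphisms induced from $P_n$ and rests on the description of $\operatorname{Aut}(P_n)$. For $n=4$ it uses infinitely many terms of the lower central series. We have to control all automorphisms of one nilpotent quotient, and we do so through two invariants of the commutator map. One is the resonance variety, whose use for such purposes goes back to \cite{Fa,MS}. The other is the set of elements whose adjoint map has minimal rank.

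Section~2 translates the problem into linear algebra and proves the bound for arrangements. Section~3 deals with reflection groups, and Section~4 with subgroups of $P_n$.

\section{Arrangement groups and their Lie algebras}

For a group $G$, let $\gr(G)=\bigoplus_i(\Gamma_i(G)/\Gamma_{i+1}(G))\otimes\Q$ be the associated graded Lie algebra.

\begin{lem}[{\cite[Lemma 2.2]{DG1}, see also \cite{Ro}}]\label{crit}
An automorphism $\alpha$ of a finitely generated nilpotent group $N$ satisfies $R(\alpha)=\infty$ if and only if it has eigenvalue $1$ on $\gr(N)$.
\end{lem}

Let $\cA$ be an arrangement, that is, a finite set of linear hyperplanes in $\C^\ell$, and let $G(\cA)$ be the fundamental group of its complement. A \emph{flat} of rank $r$ is the set of all hyperplanes of $\cA$ containing a given intersection of hyperplanes of codimension $r$. Two distinct hyperplanes $H,K$ lie in a unique flat $HK$ of rank two. A flat of rank two is \emph{multiple} if it has at least three elements, and $\cM$ denotes the set of multiple flats. It is classical that $G(\cA)$ is abelian exactly when $\cM=\emptyset$.

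By a theorem of Kohno \cite{Ko}, $\gr(G(\cA))$ is the Lie algebra $\h$ with generators $t_H$ ($H\in\cA$) of degree one and relations
\[
\Big[t_H,\sum_{K\in X}t_K\Big]=0\qquad(X\text{ a flat of rank two},\ H\in X).
\]
We view $x=\sum x_Ht_H\in\h_1$ as a function on $\cA$, and write $(e_H)$ for the dual basis of $\h_1^*$. For $S\subseteq\cA$, let $V_S$ be the span of the $e_H-e_K$ with $H,K\in S$. The presentation shows that the transpose of the bracket identifies $\h_2^*$ with
\begin{equation}\label{omega}
\Omega=\bigoplus_{X\in\cM}\Lambda^2V_X\subseteq\Lambda^2\h_1^* .
\end{equation}
The space $V=\sum_{X\in\cM}V_X$ is the smallest one with $\Omega\subseteq\Lambda^2V$, and its annihilator $V^\perp\subseteq\h_1$ is central. Put $L=\h/V^\perp$. This Lie algebra is generated by $L_1=V^*$, it is defined by quadratic relations, and $L_2=\Omega^*$.

A \emph{symmetry} is a graded automorphism $A$ of $L$ that preserves a lattice in $L_1$. We also write $A$ for the contragredient map. Thus a symmetry is the same as an automorphism of $V$ that preserves $\Omega$ and a lattice. Let $\delta(\cA)$ be the least $c$ such that every symmetry has eigenvalue $1$ on $L_1\oplus\dots\oplus L_c$, or $\infty$ if there is none. Since $-1$ is a symmetry, $\delta(\cA)\geq2$. For $c\geq2$, an automorphism of $G(\cA)/\Gamma_{c+1}(G(\cA))$ preserves $\Omega$ and so induces a symmetry. Lemma~\ref{crit} therefore gives
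\begin{equation}\label{ddelta}
d(G(\cA))\leq\delta(\cA).
\end{equation}

\begin{rem}\label{orbit}
Suppose that a linear map $A$ permutes the summands of a direct sum, and let $A^j$ be the first positive power that stabilises a given summand. If $A^j$ fixes a vector $\omega\neq0$ of that summand, then $A$ fixes the non-zero vector $\omega+A\omega+\dots+A^{j-1}\omega$.
\end{rem}

The \emph{resonance variety} of $\cA$ consists of $0$ and all $a\in V\otimes\C$ such that $0\neq a\wedge b\in\Omega\otimes\C$ for some $b$. Every symmetry permutes its irreducible components, which we simply call \emph{components}. In this context we identify $V_X$ with its complexification.

A \emph{$4$-net of order $q$} in $\cA$ is a disjoint union $\cB=\cB_1\cup\dots\cup\cB_4$ of subsets of size $q$ with the following property. If $H,K\in\cB$ lie in different classes $\cB_i$, then $HK$ contains exactly one hyperplane of each class. These flats $HK$ are the \emph{base flats}.

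We need the following known facts. They are usually stated in rank three, to which a generic section reduces the first three.

\begin{thm}[\cite{LY,FY,PY,Yu}]\label{res}
Assume that $\cM\neq\emptyset$.
\begin{enumerate}
\item[(a)] The components are linear subspaces. Each $V_X$ with $X\in\cM$ is a component. These components are called local.
\item[(b)] A non-local component has dimension at most $3$.
\item[(c)] If $|X|\leq4$ for all $X\in\cM$, then every non-local component of dimension $3$ has the form $\{\sum_ic_i\sum_{H\in\cB_i}e_H : \sum_i c_i=0\}$ for a $4$-net of order at least $2$.
\item[(d)] For a $4$-net in $\C^3$, the defining polynomials of the four classes span a space of dimension two.
\end{enumerate}
\end{thm}

Part (c) is the description of components by multinets in \cite{FY}. The bound $|X|\leq4$ forces a multinet with four classes to be a net.

The results on free nilpotent groups in \cite{Ro,DG1} exploit the fact that the square of a determinant $\pm1$ is $1$. The next lemma adapts this idea to a free quotient that is invariant only under a power of the automorphism. We shall use two standard facts. Linearly independent elements of a free Lie algebra do not commute. The bracket of generalised eigenvectors of an automorphism, with eigenvalues $\lambda$ and $\mu$, lies in the generalised eigenspace of $\lambda\mu$.

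\begin{lem}\label{bracket}
Let $A$ be a symmetry, let $X\in\cM$, and let $U\subseteq V_X$ be a rational subspace of dimension $r\geq2$ with $A^jU=U$ for some $j\geq1$. Then $A$ has eigenvalue $1$ on $L_{2r}$.
\end{lem}

\begin{proof}
As $\Lambda^2U\subseteq\Omega$, the restriction map $L_1\to U^*$ extends to a homomorphism $\psi$ from $L$ to the free Lie algebra on $U^*$. Choose generalised eigenvectors $x_1,\dots,x_r\in L_1\otimes\C$ of $A$, with eigenvalues $\lambda_1,\dots,\lambda_r$, whose images form a basis of $U^*\otimes\C$. The map induced by $A^j$ on $U^*$ preserves a lattice and has eigenvalues $\lambda_1^j,\dots,\lambda_r^j$. Hence $|\lambda_1\cdots\lambda_r|=1$.

It follows that the left-normed bracket
\[
[x_1,x_2,\dots,x_r,\bar x_1,\dots,\bar x_r],
\]
where the bar is complex conjugation, lies in the generalised eigenspace of $1$. Its image under $\psi$ is non-zero, since $\psi(x_1)$ and $\psi(x_2)$ are independent and all entries have non-zero images of degree one.
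\end{proof}

Call two distinct hyperplanes $H,K$ of $X\in\cM$ \emph{linked} if there is a chain $Y_1,\dots,Y_s$ in $\cM\setminus\{X\}$ with $H\in Y_1$, $K\in Y_s$ and $Y_i\cap Y_{i+1}\neq\emptyset$ for all $i<s$.

\begin{thm}\label{arr}
Let $\cA$ be an arrangement and $X$ a multiple flat. Then
\[
d(G(\cA))\leq\delta(\cA)\leq2(|X|-1).
\]
If $X$ contains two different linked pairs, then $\delta(\cA)\leq4$.
\end{thm}

\begin{proof}
Let $A$ be a symmetry. By Theorem~\ref{res}(a), some power $A^j$ preserves $V_Y$ for all $Y\in\cM$. The first claim follows from \eqref{ddelta} and Lemma~\ref{bracket} with $U=V_X$.

If a chain from $H$ to $K$ meets $X$ only in $H$ and $K$, then the line $\Q(e_H-e_K)=V_X\cap\sum_iV_{Y_i}$ is invariant under $A^j$. An arbitrary chain can be cut at those flats that meet $X$, and each of these meets $X$ in just one hyperplane. So for every linked pair, $e_H-e_K$ is a sum of rational eigenvectors of $A^j$ in $V_X$. Two linked pairs thus yield two independent such eigenvectors, and Lemma~\ref{bracket} applies to their span.
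\end{proof}

\section{The $R_\infty$-nilpotency degree of pure braid groups}

Let $W$ be a finite group generated by unitary reflections, and let $\cA$ be its arrangement of reflecting hyperplanes. The pure braid group of $W$ is $P_W=G(\cA)$. For $W=S_n$, of type $A_{n-1}$, this is $P_n$. Until the last theorem of this section, $W$ is irreducible.

We call two hyperplanes orthogonal if their normal lines are. Irreducibility means that the non-orthogonality graph on $\cA$ is connected. If $H\neq K$ are not orthogonal, then $HK$ is multiple, because it also contains the image of $K$ under a reflection in $H$. So in rank at least two the multiple flats connect $\cA$. Hence $V=V_\cA$, and $L_1$ is the space of functions on $\cA$ modulo constants.

\subsection{Low dimensional cases}

In rank one we have $P_W=\Z$ and $d(P_W)=\infty$.

\begin{prop}\label{low}
If $W$ has rank two and $|\cA|=m$, then $d(P_W)=\delta(\cA)=2(m-1)$. If $W$ has type $A_3$, then $d(P_W)=\delta(\cA)=4$.
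\end{prop}

\begin{proof}
Theorem~\ref{arr} gives the upper bounds. In rank two, $P_W\cong F_{m-1}\times\Z$. For $c<2(m-1)$ the free nilpotent group of rank $m-1$ and class $c$ has an automorphism with finite Reidemeister number \cite{DG1}. Its product with $-1$ on $\Z$ gives the lower bound.

In type $A_3$ we have $P_4\cong\overline P_4\times\Z$, where $\overline P_4$ is the quotient by the centre and $\gr(\overline P_4)=L$. The automorphisms of $\overline P_4$ induce on $L_1$ a group $S_5\times\{\pm1\}$ \cite[Section 2]{DGO}. Choose an automorphism $\beta$ that induces $-B$, with $B$ of order $5$. Then $\beta^5$ acts as $-1$ on $L_1$ and $L_3$, so $\beta$ has no eigenvalue $1$ there.

On the four-dimensional rational space $\Omega$, the map $\beta$ acts as $B$. This action is therefore either trivial or without eigenvalue $1$. If it were trivial, $B$ would preserve each of the two-dimensional spaces $V_X$. As $\mathrm{GL}_2(\Q)$ has no element of order $5$, this would give $B=1$. Hence $\beta\times(-1)$ has finite Reidemeister number on $P_4/\Gamma_4(P_4)$, by Lemma~\ref{crit}.
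\end{proof}

\subsection{General cases}

From now on $W$ has rank at least three. A \emph{plane} is a flat of rank three that contains two intersecting multiple flats. The reflections in the hyperplanes of a multiple flat, or of a plane, generate an irreducible reflection group of rank two or three whose arrangement is that flat. We call this group the type of the flat. We use two consequences of the Shephard--Todd classification; see \cite[Chapter 6 and Appendix C]{OT}.

\begin{enumerate}
\item[(ST1)] If the largest multiple flats have four elements, then either they all have type $B_2$, or $W$ is $G_{25}$ or $G_{32}$. In these two groups every multiple flat has $4$ elements and every plane has $12$. The group $G_{25}$ has rank three. The group $G_{32}$ has $40$ hyperplanes, each lying in $9$ multiple flats.
\item[(ST2)] If all multiple flats have three elements, then every plane has type $A_3$ or $G(3,3,3)$. In type $A_3$ there are four multiple flats, and the six hyperplanes are their pairwise intersections. In type $G(3,3,3)$ the hyperplanes and the multiple flats are the points and the lines of the affine plane $\mathbb F_3^2$.
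\end{enumerate}

\begin{lem}\label{rigid}
An endomorphism $f$ of $V$ with $f(V_X)\subseteq V_X$ for all $X\in\cM$ is a scalar. Consequently every symmetry has finite order.
\end{lem}

\begin{proof}
Call $H,H',K$ a \emph{triangle} if $HH'$, $HK$ and $H'K$ are three distinct multiple flats. In that case
\begin{equation}\label{triangle}
V_{HH'}\cap(V_{HK}+V_{H'K})=\Q(e_H-e_{H'}).
\end{equation}
So $e_H-e_{H'}$, $e_{H'}-e_K$ and $e_K-e_H$ are eigenvectors of $f$. Their sum is zero, so their eigenvalues agree.

Let $X\in\cM$. Some $K\notin X$ is not orthogonal to all of $X$, and is then orthogonal to at most one member of $X$. Thus there is $H_0\in X$ such that $K$ forms a triangle with any two members of $X\setminus\{H_0\}$. Moving $K$ by the group generated by the reflections in $X$, we can replace $H_0$ by any hyperplane in its orbit. Every orbit in $X$ has at least two elements, since no member of $X$ is orthogonal to all the others.

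If $|X|=3$, there is only one orbit, so $f$ has three eigenlines in $V_X$. If $|X|\geq4$, then $f$ is scalar on $V_{X\setminus\{H_0\}}$ and on $V_{X\setminus\{H_1\}}$ for some $H_1\neq H_0$. These two spaces intersect non-trivially and span $V_X$. In both cases $f$ is scalar on $V_X$.

Now let two multiple flats $X\neq X'$ share a hyperplane $H$. Choose $K\in X'\setminus\{H\}$ not orthogonal to $H$, and then $H'\in X\setminus\{H\}$ not orthogonal to $K$. The triangle $H,H',K$ shows that the scalars on $V_X$ and $V_{X'}$ agree. By connectedness $f$ is scalar.

Finally, some power of any symmetry preserves all components and a lattice, and so equals $\pm1$.
\end{proof}

\begin{prop}\label{four}
If some multiple flat has at least four elements, then $\delta(\cA)=2$.
\end{prop}

\begin{proof}
Let $m\geq4$ be the largest size of a multiple flat, and let $A$ be a symmetry. We claim that $A$ permutes the spaces $V_X$ with $|X|=m$.

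The claim implies the proposition. Indeed, the first power of $A$ that stabilises such a $V_X$ has finite order, and $\dim V_X\geq3$. On $V_X$ it therefore has either two conjugate non-real eigenvalues or a repeated eigenvalue $\pm1$. So it fixes a non-zero vector of $\Lambda^2V_X$. By \eqref{omega} and Remark~\ref{orbit}, $A$ has eigenvalue $1$ on $\Omega=L_2^*$.

For $m\geq5$ the claim follows from Theorem~\ref{res}(b). Let $m=4$. By Theorem~\ref{res}(c) we may assume that $\cA$ contains a $4$-net of order at least $2$. Let $\cB$ be any such net, of order $q$. A base flat and one further hyperplane of $\cB$ span a plane $Y$, and the sets $\cB_i\cap Y$ form a $4$-net of order at least $2$. This order is in fact at least $3$, as there are no two orthogonal Latin squares of order $2$.

Suppose first that the flats with four elements have type $B_2$. Regard $Y$ as an arrangement in $\C^3$, and let $Q_i$ be the defining polynomial of $\cB_i\cap Y$. By Theorem~\ref{res}(d), the $Q_i$ are four points on a projective line. Let $\{H_1,\dots,H_4\}\subseteq Y$ be a base flat with $H_i\in\cB_i$, and let $0\neq p\in\bigcap_i H_i$. The differential $dQ_i(p)$ is a defining form of $H_i$. So $(H_1,\dots,H_4)$ has the same cross-ratio as $(Q_1,\dots,Q_4)$.

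The four hyperplanes of $B_2$ split in exactly one way into two harmonically conjugate pairs, namely into the two orthogonal pairs. After renumbering the classes, every hyperplane of $\cB_1\cap Y$ is thus orthogonal to every hyperplane of $\cB_2\cap Y$. This gives two orthogonal subspaces of dimension at least two in $\C^3$, which is impossible.

By (ST1), $W$ is therefore $G_{25}$ or $G_{32}$. Since $|Y|=12$, we have $Y\subseteq\cB$. We show that $\cB=Y$. Otherwise $W=G_{32}$, and a hyperplane of $\cB\setminus Y$ is joined by nine distinct base flats to the nine members of $Y$ outside its class. Each member of $\cB$ lies in exactly $q$ base flats. So $q=9$, and every multiple flat that meets $\cB$ is contained in $\cB$. Then $\cB=\cA$, which contradicts $|\cB|=36$.

Hence each non-local component $C$ of dimension three comes from a net of order three that fills a plane $Y$. The plane determines the net, since two hyperplanes of $Y$ lie in different classes exactly when they span a multiple flat.

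The support of a non-zero vector of $C$ contains two classes, and a flat of rank two contains at most two of these six hyperplanes. Any other component of dimension three is supported on a flat that meets $Y$ in rank at most two. So $C$ intersects the sum of two other such components trivially. No local component has this property, by \eqref{triangle} and the triangles found in the proof of Lemma~\ref{rigid}. Thus $A$ preserves the set of local components of dimension three, and the claim follows.
\end{proof}

We now assume that all multiple flats have three elements, and we call them \emph{triples}. The reflections in a triple permute it transitively, so $W$ is transitive on $\cA$. Hence every hyperplane lies in the same number $k\geq2$ of triples. Inside a plane $Y$ the corresponding number $k_Y$ is $2$ in type $A_3$ and $4$ in type $G(3,3,3)$.

Given $x\in L_1$, call a triple \emph{active} if $x$ is not constant on it. Let $E(x)\subseteq V$ be the space obtained by contracting $\Omega$ with $x$. By \eqref{omega}, it is the sum of the lines $V_X\cap x^\perp$ over the active triples $X$. Its dimension is the rank of $\operatorname{ad}x\colon L_1\to L_2$, and so is invariant under symmetries. Note that $\dim E(t_H)=k$. For a plane $Y$, let $E_Y(x)$ be the sum of the lines of the active triples in $Y$.

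\begin{lem}\label{planes}
If $x$ is not constant on a plane $Y$, then $\dim E_Y(x)\geq k_Y$. If equality holds, then one of the following occurs:
\begin{enumerate}
\item[(I)] $x$ is constant on $Y\setminus\{H\}$ for some $H\in Y$;
\item[(II)] $Y$ has type $A_3$, and $x$ is constant on some triple and on its complement in $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y$ have type $A_3$. Any three triples cover $Y$, so at least two triples are active and $\dim E_Y(x)\geq2$. If exactly two are active, the other two cover five hyperplanes and (I) holds.

Suppose that three triples are active and that $\dim E_Y(x)=2$. Up to a scalar, the only linear relation between vectors of the three spaces $V_X$ is
\[
(e_H-e_{H'})+(e_{H'}-e_K)+(e_K-e_H)=0,
\]
where $H,H',K$ are the pairwise intersections of the three triples. So $x$ is constant on $\{H,H',K\}$, the complement of the fourth triple. If that triple were active too, $x$ would be constant on the complement of every triple, and hence on $Y$. Thus (II) holds.

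Now let $Y=\mathbb F_3^2$. Suppose that every point lies on an inactive triple. Inactive triples carrying different values are parallel. So the inactive triples form one parallel class $X_1,X_2,X_3$, and we can number their values so that $p_3\neq p_1,p_2$. A triple $\{H_1,H_2,H_3\}$ with $H_i\in X_i$ contributes the vector
\[
(p_2-p_3)e_{H_1}+(p_3-p_1)e_{H_2}+(p_1-p_2)e_{H_3}.
\]
All nine pairs $(H_1,H_2)$ occur, so $\dim E_Y(x)\geq5$.

Otherwise some point $H$ lies on four active triples. Their lines are independent, so $\dim E_Y(x)\geq4$. Assume equality, and put $S=\{K\in Y:x_K=x_H\}$. The vector of an active triple $X\not\ni H$ is a combination of the vectors of the four triples through $H$. If $K$ is in its support, the vector of $HK$ must vanish at the third point of $HK$, which means that $K\in S$. So every active triple missing $H$ has two points in $S$.

Suppose that $K\in S\setminus\{H\}$. Then each of the four triples through $K$ contains another point of $S$. On the other hand $|S|\leq5$, since the triples through $H$ are active. So $|S|=5$, and no triple through $K$ lies in $S$. As $K$ was arbitrary, $S$ contains no triple. But any five points of $\mathbb F_3^2$ contain a line. Hence $S=\{H\}$, all triples missing $H$ are inactive, and (I) holds.
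\end{proof}

We say that $\cA$ is of \emph{braid type on $n$ strands} if its hyperplanes can be labelled $H_{ij}=H_{ji}$, $1\leq i<j\leq n$, so that the triples are the sets $\{H_{ij},H_{il},H_{jl}\}$. We then write $t_{ij}$ for the generators of $L$.

\begin{lem}\label{minrank}
Let $0\neq x\in L_1$ satisfy $\dim E(x)\leq k$. Then either $x$ is a multiple of some $t_H$, or $\cA$ is of braid type on $k+2$ strands and $x$ is a multiple of $\sum_{j\neq i}t_{ij}$ for some $i$.
\end{lem}

\begin{proof}
Let $X$ be any active triple, and let $Y_1,\dots,Y_s$ be the planes containing it. Counting the triples through one hyperplane of $X$ gives $k-1=\sum_i(k_{Y_i}-1)$. The sets $Y_i\setminus X$ are disjoint. The projection of $E_{Y_i}(x)$ to the coordinates outside $X$ has the line $V_X\cap x^\perp$ as its kernel. By Lemma~\ref{planes},
\[
k\geq\dim E(x)\geq\dim\sum_iE_{Y_i}(x)=1+\sum_i\big(\dim E_{Y_i}(x)-1\big)\geq k .
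\]
So $E(x)=\sum_iE_{Y_i}(x)$, and each $Y_i$ satisfies (I) or (II).

In particular, every active triple has exactly two hyperplanes on which $x$ agrees. Join these two by an edge, and let $\cE$ be the graph formed by all such edges. The space $E(x)$ is spanned by the vectors $e_H-e_K$ of the edges. Hence the connected components of $\cE$ are already determined by the edges that come from $Y_1,\dots,Y_s$.

Besides the edge of $X$, a plane $Y_i$ satisfying (I) contributes isolated edges, and one satisfying (II) contributes one new vertex, joined to both ends of the edge of $X$. In particular, for every active $X$, each connected component that misses the edge of $X$ is a single edge.

Suppose that all $Y_i$ satisfy (I), and let $H$ be the hyperplane of $X$ not on its edge. Then the active triples are exactly those through $H$, and $x$ has the same value on all the sets $Y_i\setminus\{H\}$. Subtracting a multiple of $t_H$ leaves no active triple. So $x\in\Q t_H$.

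Suppose instead that some $Y_i$ satisfies (II). Then the connected component of the edge of $X$ is not a single edge. Applying the description above to all other active triples, we see that $\cE$ is connected. Therefore every plane through an active triple satisfies (II), and $\cE$ is a complete graph on $k+1$ vertices.

Put $n=k+2$ and call these vertices $H_{in}$, $1\leq i<n$. Let $H_{ij}$ be the third hyperplane of $H_{in}H_{jn}$. The $k-1$ planes through this triple show that the sets $\{H_{ij},H_{il},H_{jl}\}$, $l\neq i,j,n$, are $k-1$ distinct inactive triples. We have now found all $k$ triples through each $H_{in}$ and each $H_{ij}$. Exactly one triple through $H_{ij}$ is active, so all these hyperplanes are distinct. By connectedness they exhaust $\cA$.

Thus $\cA$ is of braid type. The function $x$ is constant on the $H_{in}$ and on the remaining hyperplanes, so it is a multiple of $\sum_it_{in}$. In any other labelling, the vertices of $\cE$ are $n-1$ pairwise intersecting pairs of indices, no three of which form a triple. So they again consist of all pairs containing one index.
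\end{proof}

\begin{prop}\label{three}
If all multiple flats are triples and $W$ is not of type $A_3$, then $\delta(\cA)=2$.
\end{prop}

\begin{proof}
Let $A$ be a symmetry. Suppose first that $\cA$ is not of braid type. By Lemma~\ref{minrank}, $A$ permutes the lines $\Q t_H$. The only linear relation between the $t_H$ is $\sum t_H=0$, and $A$ preserves a lattice. So $At_H=\varepsilon t_{\sigma(H)}$ for a permutation $\sigma$ and a sign $\varepsilon$. Since $\sigma$ preserves $\Omega$, it permutes the triples.

Assume that $A$ has no eigenvalue $1$ on $L_1$. If $\varepsilon=1$, then $\sigma$ is a single cycle. If $\varepsilon=-1$, then $\sigma$ has odd order. In neither case can a power of $\sigma$ act on a triple as a transposition. So a power of $A$ that stabilises a triple $X$ acts trivially on $\Lambda^2V_X$. Remark~\ref{orbit} now gives the eigenvalue $1$ on $L_2$.

Next let $\cA$ be of braid type on $n$ strands. Since $W$ is not of type $A_3$, we have $n\geq5$. Put $t_{i,n+1}=t_{n+1,i}=-\sum_{j\leq n,\,j\neq i}t_{ij}$. With indices in $\{1,\dots,n+1\}$, the defining relations of $L$ become
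\[
\sum_{j\neq i}t_{ij}=0\quad\text{for all } i,\qquad [t_{ij},t_{pq}]=0\quad\text{if }\{i,j\}\cap\{p,q\}=\emptyset .
\]
Hence $S_{n+1}$ acts on $L$. By Lemma~\ref{minrank}, $A$ permutes the $\binom{n+1}2$ lines $\Q t_{ij}$. Two of these lines fail to commute exactly when they share an index. So $A$ induces an automorphism of the line graph of the complete graph $K_{n+1}$, which by Whitney's theorem comes from some $\sigma\in S_{n+1}$.

Write $\sigma^{-1}At_{ij}=c_{ij}t_{ij}$. For fixed $i$, the only linear relation between the $t_{ij}$ is that their sum is zero. Hence all $c_{ij}$ are equal, and $A=\pm\sigma$ on $L_1$. So $A$ acts on $L_2$ as $\sigma$.

That $\sigma$ has eigenvalue $1$ on $L_2$ is the central computation of \cite{DGO}. Here is a short proof. The elements $y_{ijl}=[t_{ij},t_{jl}]$ span $L_2$, are alternating in their indices, and satisfy $\sum_{l\neq i,j} y_{ijl}=0$. So $L_2$ is a quotient of $\Lambda^3T$, where $T=\Q^{n+1}/\Q(1,\dots,1)$. Both spaces have dimension $\binom n3$, so they are isomorphic. It remains to find three eigenvalues of $\sigma$ on $T$, counted with multiplicity, whose product is $1$.
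\begin{itemize}
\item If $\sigma$ is an $(n+1)$-cycle, take $\zeta,\zeta^2,\zeta^{n-2}$ with $\zeta$ of order $n+1$.
\item If $\sigma$ has a cycle of length $r$ with $3\leq r\leq n$, take $1,\zeta,\zeta^{-1}$ with $\zeta$ of order $r$.
\item If $\sigma^2=1$, the eigenvalue $1$ occurs at least twice. Take $1,1,1$ or $1,-1,-1$.\qedhere
\end{itemize}
\end{proof}

\begin{thm}\label{main}
Let $W$ be a non-trivial finite complex reflection group. If $W$ is irreducible, then
\[
d(P_W)=\begin{cases}
\infty&\text{if $W$ has rank one},\\
2(m-1)&\text{if $W$ has rank two and $m$ reflecting hyperplanes},\\
4&\text{if $W$ has type $A_3$},\\
2&\text{otherwise.}
\end{cases}
\]
In general, $d(P_W)$ is the minimum of $d(P_{W_i})$ over the irreducible factors $W_i$ of $W$.

In particular, $P_n/\Gamma_{c+1}(P_n)$ has the $R_\infty$ property if and only if $n\in\{3,4\}$ and $c\geq4$, or $n\geq5$ and $c\geq2$.
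\end{thm}

\begin{proof}
The abelianisation of $P_W$ never has the $R_\infty$ property, so $d(P_W)\geq2$. The irreducible case thus follows from \eqref{ddelta} and Propositions~\ref{low}, \ref{four} and~\ref{three}. These also show that $d(P_W)=\delta(\cA)$ in that case.

In general $P_W=\prod_iP_{W_i}$. Taking products of automorphisms gives $d(P_W)\geq\min_id(P_{W_i})$.

For the converse, write $L=\bigoplus L^{(i)}$, $V=\bigoplus V^{(i)}$ and $\Omega=\bigoplus\Omega^{(i)}$, with sums over the factors of rank at least two. A decomposable element of $\Omega\otimes\C$ lies in one summand, so each component lies in one $V^{(i)}\otimes\C$. Consider the algebra of endomorphisms of $V$ that preserve every component. It is a product with one factor for each $i$. This factor is $\operatorname{End}(V^{(i)})$ in rank two, and is $\Q$ in higher rank by Lemma~\ref{rigid}.

A symmetry $A$ normalises this algebra, so it permutes the minimal central idempotents. Hence it permutes the $V^{(i)}$ and the $L^{(i)}$. The first power of $A$ that stabilises $L^{(i)}$ is a symmetry of $L^{(i)}$, so it has eigenvalue $1$ in some degree at most $d(P_{W_i})$. By Remark~\ref{orbit} the same holds for $A$, and \eqref{ddelta} completes the proof.
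\end{proof}

\section{Subgroups of pure braid groups}

For a subgroup of $P_n$ we have no description of the graded Lie algebra, and no free quotient that is known to have a finite orbit. We can do without both by replacing the complex conjugation in Lemma~\ref{bracket} by a whole Galois group.

\begin{thm}\label{sub}
Let $G$ be a finitely generated group admitting a homomorphism $\psi\colon G\to P_n$ with non-abelian image, for some $n$. Then $d(G)<\infty$.
\end{thm}

\begin{proof}
Choose $n$ minimal. Then $\psi(\Gamma_2(G))$ lies in the free group $F=\ker(P_n\to P_{n-1})$. Two non-commuting pure braids generate a free group \cite{LM}, so $\psi(\Gamma_2(G))$ is non-abelian. Choose $c_0$ such that its image in $F/\Gamma_{c_0+1}(F)$ is non-abelian. Let $b$ be the first Betti number of $G$, and put $c=4c_0\,b!$.

By \cite{FR} we have $F\cap\Gamma_{c+1}(P_n)=\Gamma_{c+1}(F)$. So $\psi$ induces a homomorphism $\Gamma_2(G)/\Gamma_{c+1}(G)\to F/\Gamma_{c+1}(F)$. Let $\psi\colon\mathfrak n\to\mathfrak f$ be the corresponding map of rational Mal'cev Lie algebras. Here $\mathfrak f$ is free nilpotent of class $c$.

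Let $\alpha$ be an automorphism of $G/\Gamma_{c+1}(G)$, and let $K$ be the splitting field of its characteristic polynomial on $\gr_1(G)$. Then $[K:\Q]\leq b!$. The eigenvalues of $\alpha$ on $\mathfrak n$ are its eigenvalues on $\gr_2(G),\dots,\gr_c(G)$. They are products of eigenvalues on $\gr_1(G)$, and hence are algebraic units in $K$.

For $x\in\mathfrak n\otimes K$, let $v(x)$ be the lowest degree occurring in $\psi(x)$, with $v(x)=\infty$ if $\psi(x)=0$. The function $v$ is Galois invariant. Since non-zero homogeneous elements of different degrees in a free Lie algebra do not commute,
\begin{equation}\label{val}
v([x,y])=v(x)+v(y)\qquad\text{if } v(x)\neq v(y)\text{ and } v(x)+v(y)\leq c .
\end{equation}

By the choice of $c_0$, there are generalised eigenvectors $x,x'$ of $\alpha$ such that $y=[x,x']$ satisfies $v(y)\leq c_0$. Then $v(x)<v(y)$. Let $\lambda$ and $\mu$ be the eigenvalues of $x$ and $y$. Form a left-normed bracket that begins with $y,x$ and in which $\tau(x)$ and $\tau(y)$ are each used twice, for every $\tau\in\operatorname{Gal}(K/\Q)$.

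Repeated use of \eqref{val} shows that $v$ takes the value $2[K:\Q](v(x)+v(y))\leq c$ on this bracket, so the bracket is non-zero. It lies in the generalised eigenspace of $N_{K/\Q}(\lambda\mu)^2=1$. By Lemma~\ref{crit}, $R(\alpha)=\infty$. Hence $d(G)\leq c$.
\end{proof}

\begin{thebibliography}{DGO}

\bibitem[CS]{CS} M.~Calvez and I.~Soroko, Property $R_\infty$ for some spherical and affine Artin--Tits groups, \emph{J. Group Theory} 25 (2022).

\bibitem[DG1]{DG1} K.~Dekimpe and D.~L.~Gon\c{c}alves, The $R_\infty$ property for free groups, free nilpotent groups and free solvable groups, \emph{Bull. London Math. Soc.} 46 (2014).

\bibitem[DG2]{DG2} K.~Dekimpe and D.~L.~Gon\c{c}alves, The $R_\infty$ property for nilpotent quotients of surface groups, \emph{Trans. London Math. Soc.} 3 (2016).

\bibitem[DGO]{DGO} K.~Dekimpe, D.~L.~Gon\c{c}alves and O.~Ocampo, The $R_\infty$ property for pure Artin braid groups, \emph{Monatsh. Math.} 195 (2021); arXiv:2006.08286.

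\bibitem[Fa]{Fa} M.~Falk, Arrangements and cohomology, \emph{Ann. Comb.} 1 (1997).

\bibitem[FR]{FR} M.~Falk and R.~Randell, The lower central series of a fiber-type arrangement, \emph{Invent. Math.} 82 (1985).

\bibitem[FY]{FY} M.~Falk and S.~Yuzvinsky, Multinets, resonance varieties, and pencils of plane curves, \emph{Compos. Math.} 143 (2007).

\bibitem[FG]{FG} A.~Fel'shtyn and D.~L.~Gon\c{c}alves, Twisted conjugacy classes in symplectic groups, mapping class groups and braid groups, \emph{Geom. Dedicata} 146 (2010).

\bibitem[GW]{GW} D.~L.~Gon\c{c}alves and P.~Wong, Twisted conjugacy classes in nilpotent groups, \emph{J. reine angew. Math.} 633 (2009).

\bibitem[Ko]{Ko} T.~Kohno, On the holonomy Lie algebra and the nilpotent completion of the fundamental group of the complement of hypersurfaces, \emph{Nagoya Math. J.} 92 (1983).

\bibitem[LM]{LM} C.~Leininger and D.~Margalit, Two-generator subgroups of the pure braid group, \emph{Geom. Dedicata} 147 (2010).

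\bibitem[LY]{LY} A.~Libgober and S.~Yuzvinsky, Cohomology of the Orlik--Solomon algebras and local systems, \emph{Compos. Math.} 121 (2000).

\bibitem[MS]{MS} D.~Matei and A.~Suciu, Cohomology rings and nilpotent quotients of real and complex arrangements, \emph{Adv. Stud. Pure Math.} 27 (2000).

\bibitem[OT]{OT} P.~Orlik and H.~Terao, \emph{Arrangements of Hyperplanes}, Springer, 1992.

\bibitem[PY]{PY} J.~V.~Pereira and S.~Yuzvinsky, Completely reducible hypersurfaces in a pencil, \emph{Adv. Math.} 219 (2008).

\bibitem[Ro]{Ro} V.~Roman'kov, Twisted conjugacy classes in nilpotent groups, \emph{J. Pure Appl. Algebra} 215 (2011).

\bibitem[So]{So} I.~Soroko, Property $R_\infty$ for Artin and Coxeter groups whose outer automorphisms are length-preserving, arXiv:2610.13904.

\bibitem[SV]{SV} I.~Soroko and N.~Vaskou, Property $R_\infty$ for new classes of Artin groups, arXiv:2409.18123.

\bibitem[Wi]{Wi} T.~Witdouck, The $R_\infty$-property for right-angled Artin groups and their nilpotent quotients, arXiv:2304.01077.

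\bibitem[Yu]{Yu} S.~Yuzvinsky, A new bound on the number of special fibers in a pencil of curves, \emph{Proc. Amer. Math. Soc.} 137 (2009).

\end{thebibliography}

\end{document}
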